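\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Existentially Restricted Quantified Constraint Satisfaction\\ via Helly Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newenvironment{pf}{\noindent\textbf{Proof.}}{$\Box$ \vspace{1mm}}

\newcommand{\csp}{\ensuremath{\mathsf{CSP}}}
\newcommand{\tqcspe}{\ensuremath{\mathsf{QCSP}^{\exists}_t}}
\newcommand{\conp}{\ensuremath{\mathsf{coNP}}}
\newcommand{\np}{\ensuremath{\mathsf{NP}}}
\newcommand{\p}{\ensuremath{\mathsf{P}}}
\newcommand{\cons}{\mathcal{C}}
\newcommand{\consb}{\mathcal{B}}
\newcommand{\rel}{\mathcal{R}}
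\newcommand{\alginf}{\mathsf{Inf}}
\newcommand{\algcons}{\mathsf{Cons}}

\begin{document}

\maketitle

\begin{abstract}
In existentially restricted quantified constraint satisfaction, a
constraint language governs only the existential variables. Chen proved
that, under bounded alternation, this problem is in coNP for every
language that has a fingerprint scheme. He did so by designing a proof
system and showing it to be sound, complete and succinct. We derive the
theorem from two short lemmas, with no proof system and no induction on
the quantifier prefix. A fingerprint scheme gives a polynomial Helly
bound, and a Helly bound limits the branching of a minimal set of plays
on which the universal player wins. Combined with results of Zhuk, the
second lemma also extends the theorem to all finite tractable
languages, as Chen conjectured.
\end{abstract}

\section{Introduction}

\subsection{Background}

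The \emph{constraint satisfaction problem (CSP)} asks whether a
conjunction of constraints over a finite domain has a solution. In the
\emph{quantified constraint satisfaction problem (QCSP)}, some
variables may be quantified universally. Both problems are intractable
in general, and both are usually studied by fixing a \emph{constraint
language} $\Gamma$ from which all relations must be drawn.

Chen~\cite{chen05} introduced a version of the QCSP in which $\Gamma$
restricts only the existential variables, while the universal variables
switch constraints on and off. Its instances with at most $t$
quantifier blocks form the problem $\tqcspe(\Gamma)$. The model
contains the quantified boolean formulas whose clauses become Horn
clauses, or 2-clauses, when the universal literals are erased;
coNP-completeness results for such extensions of Horn and 2-CNF
formulas go back to~\cite{fkk90}. For $t \geq 2$ the problem is
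coNP-hard under mild assumptions on $\Gamma$. The main theorem
of~\cite{chen05} is a matching upper bound. Its hypothesis says,
roughly, that $\csp(\Gamma)$ is solved by an algorithm maintaining a
succinct summary, or \emph{fingerprint}, that can be tightened only
polynomially often.

\begin{theorem}[{\cite[Theorem 5.4]{chen05}}]
\label{thm:main}
Let $\Gamma$ be a constraint language with a fingerprint scheme. Then
$\tqcspe(\Gamma)$ is in $\conp$ for every fixed $t$.
\end{theorem}

\subsection{A New Proof: Minimal Sets of Plays}

A \emph{play} is an assignment to the universal variables. Any set of
plays expands a quantified formula into an ordinary CSP instance, and
the formula is false exactly when some such instance is unsatisfiable.
Our certificate of falsity is an inclusion-minimal set of plays with
this property.

To see why it is small, arrange the plays in a tree according to their
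common prefixes. The tree has bounded depth. If the formula has $n$
existential variables, then the branches at any node interact through
at most $n$ variables. By minimality they are jointly unsatisfiable,
and none can be omitted. So all that is needed is a Helly-type bound,
polynomial in $n$, on the size of such a family. This is a statement
about the CSP alone, and a single descending chain of fingerprints
proves it.

Several ingredients come from earlier work. The use of short chains of
fingerprints to measure progress is Chen's~\cite{chen05}. Partial
expansions are a standard way of refuting quantified boolean
formulas~\cite{jm15}, and the loop in Lemma~\ref{lemma:helly} is a form
of counterexample-guided refinement~\cite{jkmc12}. The link between
Helly numbers and certificates of infeasibility is familiar in
optimization~\cite{bccj21}. For the ordinary QCSP, polynomial-size
expansions were obtained by Chen~\cite{chen11} from small generating
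sets. Closest in spirit is Zhuk's theorem~\cite{zhuk24} that the
universal player needs only polynomially many plays whenever the QCSP
of the language is not PSPACE-hard. That hypothesis already fails for
some languages with a semilattice polymorphism
(see~\cite[Remark 8]{chen12}), which Theorem~\ref{thm:main} covers. To
our knowledge, the reduction of Theorem~\ref{thm:main} to a Helly bound
is new.

\subsection{Overview of results}

Section~\ref{sect:helly} shows that a fingerprint scheme gives a
polynomial Helly bound. Section~\ref{sect:expansions} shows that such a
bound gives small certificates, and concludes the proof of
Theorem~\ref{thm:main}. These two sections use nothing but the
definitions.

In Section~\ref{sect:applications} we verify the Helly bound directly
for the three classes treated in~\cite{chen05}, given by set functions,
near-unanimity operations and Mal'tsev operations. No fingerprint
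scheme then has to be built for them. We also obtain the coNP bound for
every finite language with a tractable CSP, which was conjectured
in~\cite[Section 8.2]{chen05}. This extension relies on Zhuk's proof of
the CSP dichotomy~\cite{zhuk20}, and nothing else in the paper depends
on it.

\section{Preliminaries}

\subsection{Definitions}

Fix a finite nonempty domain $D$ and a possibly infinite set $\Gamma$
of relations on $D$. A \emph{constraint} is an expression
$R(x_1,\ldots,x_k)$ with $R \in \Gamma$. A \emph{conjunction} is a
finite, possibly empty, conjunction of constraints. It is \emph{over}
any list of variables that includes those occurring in it. The problem
$\csp(\Gamma)$ is to decide whether a conjunction is satisfiable.

\begin{definition}
A \emph{quantified formula} is a sentence
$$\phi \;=\; \exists X_0\, \forall Y_1\, \exists X_1 \ldots
\forall Y_r\, \exists X_r\; \psi$$
with disjoint blocks of variables, all nonempty except possibly $X_0$.
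Here $\psi$ asserts finitely many \emph{extended constraints}
$$(y_1 = d_1) \wedge \ldots \wedge (y_m = d_m) \Rightarrow
R(x_1,\ldots,x_k),$$
where $m \geq 0$, the $y_i$ are universal, the $x_i$ are existential,
$d_i \in D$ and $R \in \Gamma$. The problem $\tqcspe(\Gamma)$ is to
decide the truth of a quantified formula with at most $t$ nonempty
blocks.
\end{definition}

\subsection{Fingerprints}

The following restates Definitions 4.1 and 4.5 of~\cite{chen05}. As
there, a fingerprint is identified with the string representing it.

\begin{definition}
\label{def:scheme}
A \emph{fingerprint scheme} for $\Gamma$ consists of the following.
\begin{itemize}
\item A set of binary strings called \emph{fingerprints}. A fingerprint
$F$ has an arity $n \geq 0$, has length bounded by a fixed polynomial
in $n$, and specifies a relation $\rel(F) \subseteq D^n$. One
fingerprint, $\top$, specifies the nonempty relation of arity $0$.

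\item Fingerprints $\pi_k F$, for $k$ at most the arity of $F$,
computable in polynomial time. The relation $\rel(\pi_k F)$ is the
projection of $\rel(F)$ to the first $k$ coordinates, and
$\pi_k \pi_l F = \pi_k F$ for $k \leq l$.

\item A preorder $\sqsubseteq$ on the fingerprints of each arity $n$,
and a polynomial $p$, such that a chain of distinct fingerprints of
arity $n$ has at most $p(n)$ members. If $F \sqsubseteq F'$, then
$\rel(F) \subseteq \rel(F')$ and $\pi_k F \sqsubseteq \pi_k F'$.

\item A map $\algcons$ from fingerprints to $D$. For $F$ of arity $n$
we write
$$a(F) = (\algcons(\pi_1 F), \ldots, \algcons(\pi_n F)).$$

\item A polynomial-time algorithm that takes a fingerprint $F$ of arity
$k$ and a conjunction $\cons$ over $x_1,\ldots,x_n$, where $n \geq k$,
and returns a fingerprint $G = \alginf(F,\cons)$ of arity $n$ with three
properties.
\begin{description}
\item[Soundness.] Every solution of $\cons$ whose first $k$ entries
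form a tuple of $\rel(F)$ lies in $\rel(G)$.
\item[Progress.] $\pi_k G \sqsubseteq F$.
\item[Construction.] If $\rel(G) \neq \emptyset$, then $a(G)$ is a
solution of $\cons$.
\end{description}
\end{itemize}
\end{definition}

Note that $a(\pi_k F)$ consists of the first $k$ entries of $a(F)$.

\begin{obs}
\label{obs:csp}
If $\Gamma$ has a fingerprint scheme, then $\csp(\Gamma)$ is in $\p$.
\end{obs}

\begin{pf}
By soundness and construction, $\cons$ is satisfiable if and only if
$\pi_0 \alginf(\top,\cons)$ specifies a nonempty relation. Fingerprints
of arity $0$ have bounded length, so this can be looked up in a finite
table.
\end{pf}

\section{Helly Bounds}
\label{sect:helly}

\begin{definition}
\label{def:helly}
A function $h$ is a \emph{Helly bound} for $\Gamma$ if the following
holds for all $n \geq 1$. Let $X$ be a set of at most $n$ variables,
and let $\cons_1,\ldots,\cons_m$ be conjunctions, any two of which share
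only variables from $X$. If they are jointly unsatisfiable, then some
$h(n)$ or fewer of them are jointly unsatisfiable.
\end{definition}

\begin{lemma}
\label{lemma:helly}
If $\Gamma$ has a fingerprint scheme with chain bound $p$, then $p$ is
a Helly bound for $\Gamma$.
\end{lemma}

\begin{pf}
Let $\cons_1,\ldots,\cons_m$ be jointly unsatisfiable and as in
Definition~\ref{def:helly}, and pad $X$ to exactly $n$ variables. Every
assignment to $X$ fails to extend to a solution of some $\cons_i$,
since otherwise the extensions could be glued together.

We repeatedly read an assignment to $X$ off a fingerprint and add a
conjunction that rules it out. Let $F_0 = \top$, and let $\consb_1$ be
the empty conjunction. For $j = 1,2,\ldots$, as long as $\consb_j$ is
satisfiable, put
$$G_j = \alginf(F_{j-1},\consb_j), \qquad F_j = \pi_n G_j, \qquad
\consb_{j+1} = \consb_j \wedge \cons_{i_j}.$$
Here $\consb_j$ is taken over $X$, in a fixed order, followed by its
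other variables, and $i_j$ is chosen so that $a(F_j)$ does not extend
to a solution of $\cons_{i_j}$.

By soundness and induction on $j$, every solution of $\consb_j$ lies in
$\rel(G_j)$, and hence restricts on $X$ to a tuple of $\rel(F_j)$. In
particular $\rel(G_j) \neq \emptyset$, so $a(F_j)$ extends to the
solution $a(G_j)$ of $\consb_j$. For $1 \leq l < j$ the tuple $a(F_l)$
does not extend to a solution of $\consb_j$, because $\consb_j$
contains $\cons_{i_l}$. Thus $F_1, F_2, \ldots$ are distinct. By
progress, $F_1 \sqsupseteq F_2 \sqsupseteq \cdots$. So there are at most
$p(n)$ rounds, after which the chosen conjunctions $\cons_{i_j}$ are
jointly unsatisfiable.
\end{pf}

\section{Expansions}
\label{sect:expansions}

Let $\phi$ be a quantified formula with $r$ universal blocks and
$n \geq 1$ existential variables. A \emph{play} is a sequence
$g = (g_1,\ldots,g_r)$ of assignments $g_i : Y_i \rightarrow D$. Form a
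conjunction $\cons_g$ as follows: take the right-hand sides of the
extended constraints whose left-hand sides are true under $g$, and
replace each variable $x \in X_i$ by a copy $x^{(g_1,\ldots,g_i)}$. The
\emph{expansion} of $\phi$ on a set $S$ of plays is
$\cons_S = \bigwedge_{g \in S} \cons_g$.

An assignment to all the copies is the same thing as a choice of Skolem
functions for the existential variables. It satisfies $\cons_g$ exactly
when these functions make $\psi$ true on $g$. Hence $\phi$ is false if
and only if $\cons_S$ is unsatisfiable for some $S$.

\begin{lemma}
\label{lemma:tree}
Let $h$ be a Helly bound for $\Gamma$. If $S$ is inclusion-minimal such
that $\cons_S$ is unsatisfiable, then $|S| \leq h(n)^r$.
\end{lemma}

\begin{pf}
The prefixes of the plays in $S$ form a tree of depth $r$ whose leaves
are the plays. We show that a node $u$ has at most $h(n)$ children.

Partition $S$ into one part for each child of $u$, holding the plays
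through that child, and one further part for the plays that avoid $u$,
if there are any. A common prefix of two plays from different parts is
a prefix of $u$. So the expansions on different parts share only copies
$x^v$ with $v$ a prefix of $u$. There are at most $n$ such copies, since
$x$ determines the length of $v$. By the Helly bound, the expansions on
some $h(n)$ or fewer parts are jointly unsatisfiable. By minimality of
$S$, these are all the parts.
\end{pf}

\begin{theorem}
\label{thm:criterion}
If $\Gamma$ has a polynomial Helly bound $h$ and $\csp(\Gamma)$ is in
$\p$, then $\tqcspe(\Gamma)$ is in $\conp$ for every fixed $t$.
\end{theorem}

\begin{pf}
Guess a set $S$ of at most $h(n)^r$ plays, and check that $\cons_S$ is
unsatisfiable. This takes polynomial time, as $r \leq t$. By
Lemma~\ref{lemma:tree}, some guess succeeds if and only if $\phi$ is
false.
\end{pf}

A language with a fingerprint scheme meets both hypotheses, by
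Lemma~\ref{lemma:helly} and Observation~\ref{obs:csp}. \emph{This
completes the proof of Theorem~\ref{thm:main}.}

\section{Applications}
\label{sect:applications}

A relation is \emph{invariant} under an operation on $D$ if it is
closed under applying the operation coordinatewise. The operation is a
\emph{polymorphism} of $\Gamma$ if every relation of $\Gamma$ is
invariant under it. A \emph{near-unanimity} operation has arity
$k \geq 3$ and returns $d$ whenever at least $k-1$ arguments equal $d$.
A \emph{Mal'tsev} operation satisfies $\mu(c,d,d) = \mu(d,d,c) = c$. A
\emph{set function} $f$ maps nonempty subsets of $D$ to $D$, and counts
as a polymorphism if all the operations $f(\{x_1,\ldots,x_k\})$ are
polymorphisms.

In the setting of Definition~\ref{def:helly}, with $|X| = n$, let
$R_i \subseteq D^n$ consist of the assignments to $X$ that extend to
solutions of $\cons_i$. Invariance is preserved by conjunction and
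projection, so each $R_i$ is invariant under the polymorphisms of
$\Gamma$. A subfamily of the $\cons_i$ is satisfiable exactly when the
corresponding $R_i$ have a common tuple. It therefore suffices to bound
the size of a minimal family of invariant $n$-ary relations with empty
intersection. In this way we recover Theorems 6.1, 6.3 and 6.4
of~\cite{chen05}.

\begin{theorem}
\label{thm:three}
A language $\Gamma$ has the Helly bound
\begin{enumerate}
\item $n|D|$, if it has a set function polymorphism;
\item $(n|D|)^{k-1}$, if it has a near-unanimity polymorphism of arity $k$;
\item $n|D|^2$, if it has a Mal'tsev polymorphism.
\end{enumerate}
In each case $\tqcspe(\Gamma)$ is in $\conp$ for every fixed $t$.
\end{theorem}

\begin{pf}
In each case $\csp(\Gamma)$ is in $\p$~\cite{dp99,jcc98,bd06}, so by
Theorem~\ref{thm:criterion} only the bounds need proof. Let
$R_1,\ldots,R_m \subseteq D^n$ be a minimal family of invariant
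relations with empty intersection. For each $j$, choose a tuple $a_j$
lying in all of them except $R_j$.

(1) Start with $T = \{a_1,\ldots,a_m\}$. While some tuple is the only
member of $T$ to have its value at some coordinate, delete it. Each
deletion eliminates a coordinate--value pair, so if $m > n|D|$ then a
nonempty set $T$ remains. For every $j$, the set
$T \setminus \{a_j\} \subseteq R_j$ shows the same values as $T$ at each
coordinate. Applying the set function coordinatewise to $T$ thus gives
a tuple in every $R_j$, a contradiction.

(2) By the Baker--Pixley theorem~\cite{bp75}, an invariant relation $R$
contains each tuple that agrees, on every set of at most $k-1$
coordinates, with some member of $R$. So $a_j$ exhibits a list of $k-1$
coordinate--value pairs, possibly with repetitions, that is exhibited by
no member of $R_j$, and hence by no other $a_l$. There are
$(n|D|)^{k-1}$ lists in all.

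(3) We use the signature argument of Bulatov and Dalmau~\cite{bd06}.
The \emph{signature} of $R$ is the set of triples $(i,c,d)$ such that
two tuples of $R$, possibly equal, agree before coordinate $i$ and have
the values $c$ and $d$ there. Suppose that invariant relations
$R \subsetneq R'$ have the same signature, so that $R \neq \emptyset$.
Take $b \in R' \setminus R$, take $u \in R$ agreeing with $b$ on a
longest possible prefix, and let $i$ be the first coordinate where they
differ. The triple $(i,u_i,b_i)$ is in the signature of $R'$, so it is
witnessed by some $v,v' \in R$. Then $\mu(u,v,v') \in R$ agrees with
$b$ on the first $i$ coordinates, a contradiction. Signatures therefore
shrink strictly along
$D^n \supsetneq R_1 \supsetneq R_1 \cap R_2 \supsetneq \cdots$, and
$m \leq n|D|^2$.
\end{pf}

An operation $w$ of arity at least $2$ is a \emph{weak near-unanimity}
operation if
$w(c,d,\ldots,d) = w(d,c,d,\ldots,d) = \cdots = w(d,\ldots,d,c)$ for
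all $c,d$.

\begin{theorem}
\label{thm:wnu}
A language with a weak near-unanimity polymorphism has a Helly bound
that is $O(n^{|D|})$.
\end{theorem}

We prove Theorem~\ref{thm:wnu} in Appendix~\ref{app:wnu}.

\begin{corollary}
\label{cor:conjecture}
If $\Gamma$ is finite and $\csp(\Gamma)$ is in $\p$, then
$\tqcspe(\Gamma)$ is in $\conp$ for every fixed $t$.
\end{corollary}

\begin{pf}
If $\Gamma$ has a weak near-unanimity polymorphism, apply
Theorems~\ref{thm:wnu} and~\ref{thm:criterion}. If it has none, then
$\csp(\Gamma)$ is $\np$-complete~\cite{bjk05,mm08}. In that case
$\p = \np$, so the polynomial hierarchy, which contains
$\tqcspe(\Gamma)$, equals $\p$.
\end{pf}

For finite languages containing all constant relations, the ordinary
QCSP reduces to the existentially restricted one without additional
quantifier blocks~\cite[Proposition 3.6]{chen05}. So the corollary also
confirms Conjecture~4 of~\cite{chen12}, which is the same statement for
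the ordinary QCSP over such languages.

\section{Discussion}

\subsection{Comparison with the original proof}

The proof in~\cite{chen05} carries fingerprints through the quantifier
prefix by means of a proof system. After soundness, it takes six lemmas
to establish completeness, by way of stable fingerprints, and then to
shorten derivations. Here fingerprints and quantifiers are handled
separately: Lemma~\ref{lemma:helly} involves no universal quantifier,
and Lemma~\ref{lemma:tree} involves no fingerprint. Soundness and
completeness of the certificates are just the semantics of Skolem
functions, and no shortening is needed because every minimal
certificate is small.

The argument also asks less of the scheme. It does not use the
compatibility of $\sqsubseteq$ with inclusion or with projection. It
also applies to an arbitrary preorder, whereas completeness of the
proof system needs a further assumption such as antisymmetry.
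Appendix~\ref{app:system} explains this point and gives a short proof of
the polynomial bound on derivations~\cite[Theorem 5.3]{chen05}.

\subsection{Conclusions}

Under bounded alternation, membership in coNP follows from two
properties of the unquantified problem: tractability and a polynomial
Helly bound. Lemma~\ref{lemma:helly} and Theorem~\ref{thm:three} obtain
the latter by elementary means. It would be interesting to know whether
Theorem~\ref{thm:wnu} has an elementary proof as well.

\appendix

\section{Proof of Theorem~\ref{thm:wnu}}
\label{app:wnu}

We begin with the usual passage to a core. Let $e$ be a unary
polymorphism of $\Gamma$ with minimal image $A$. It permutes $A$, so
after replacing $e$ by a power we may assume that it fixes $A$
pointwise. A conjunction is satisfiable if and only if it is
satisfiable within $A$, so we may restrict all relations to $A$. Let $u$
be a weak near-unanimity polymorphism. By minimality of $A$, the map
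$\alpha(x) = e(u(x,\ldots,x))$ permutes $A$, and its inverse is one of
its powers. Thus $\alpha^{-1} \circ e \circ u$ is a weak near-unanimity
polymorphism of the restricted language, and it is \emph{idempotent},
that is, it maps $(x,\ldots,x)$ to $x$. By~\cite[Lemma 4.7]{mm08}, it
generates an idempotent weak near-unanimity operation $w$ that is
\emph{special}, meaning that
$w(x,\ldots,x,w(x,\ldots,x,y)) = w(x,\ldots,x,y)$. Let $\ell$ be the
arity of $w$. From now on, invariance refers to $w$.

We use the terminology of~\cite[Section 3]{zhuk20}. In an
\emph{instance}, each variable $z$ has a nonempty invariant domain
$D_z \subseteq A$, and each constraint is an invariant relation, of any
arity, on the domains of the variables in its scope. A
\emph{subinstance} keeps all variables and domains and some of the
constraints. A relation is \emph{subdirect} if it projects onto the
whole domain of each of its variables. A \emph{path} is a sequence
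$z_1,C_1,z_2,\ldots,C_{l-1},z_l$ with $z_j,z_{j+1}$ in the scope of the
constraint $C_j$. It \emph{connects} $b_1$ to $b_l$ if there are values
$b_2,\ldots,b_{l-1}$ such that each $(b_j,b_{j+1})$ is in the projection
of $C_j$ to $z_j,z_{j+1}$. An instance is
\begin{itemize}
\item \emph{cycle-consistent} if its constraints are subdirect and every
path from a variable $z$ to itself connects each $b \in D_z$ to $b$;
\item \emph{linked} if, for every $z$ occurring in a constraint, any
two elements of $D_z$ are connected by a path from $z$ to itself;
\item \emph{fragmented} if the variables occurring in constraints split
into two nonempty sets such that no scope meets both;
\item \emph{irreducible} if every instance formed from projections of
its constraints, with the same domains, is fragmented, is linked, or has
a subdirect solution set.
\end{itemize}

\begin{theorem}[{Zhuk~\cite[Section 5]{zhuk20}}]
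\label{thm:zhuk}
\mbox{}
\begin{enumerate}
\item Every algebra $(D_z;w)$ with $|D_z| > 1$ has a nontrivial binary
absorbing subuniverse, a nontrivial center, a proper congruence with
polynomially complete quotient, or a homomorphism onto
$(\mathbb{Z}_q; x_1 + \cdots + x_\ell)$ for a prime $q$.
\item Let $\Theta$ be a cycle-consistent irreducible instance. Let $E$
be a nontrivial binary absorbing subuniverse or a nontrivial center of
$D_z$; or, if no domain has either, let $E$ be a class of a proper
congruence of $D_z$ with polynomially complete quotient. If $\Theta$
has a solution, then it has one with $z \in E$.
\end{enumerate}
\end{theorem}

We need only two facts about the sets $E$ in part (2): they are
nonempty, proper and invariant, and whether a set qualifies depends on
the domains alone. The argument below follows the outline of Zhuk's
algorithm, counting constraints in place of steps. Its linear case is
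easier than his, because no equations have to be computed.

Fix $n$, and consider instances with at most $n$ variables. Let $h_k$
be least such that every unsatisfiable instance with domains of size at
most $k$ has an unsatisfiable subinstance with at most $h_k$
constraints. Clearly $h_1 = 1$. We prove that
$$h_k \leq nk\,(2h_{k-1} + n2^k) \qquad \mbox{for } k \geq 2.$$
This gives $h_{|A|} = O(n^{|A|})$, which suffices by the discussion
preceding Theorem~\ref{thm:three}. Fix $k \geq 2$, and put
$h = h_{k-1}$ and $K = h + n2^k$. Call an instance \emph{robust} if
every subinstance with at most $K$ constraints has a subdirect solution
set. Subinstances of robust instances are robust.

\begin{lemma}
\label{lemma:robust}
A robust instance $\Theta$ with domains of size at most $k$ is
cycle-consistent and irreducible.
\end{lemma}

\begin{pf}
Each constraint is subdirect by robustness. Suppose that some path from
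$z$ to itself fails to connect $b$ to $b$, and take a shortest one. Let
$B_j \subseteq D_{z_j}$ be the set of values to which its first $j-1$
steps connect $b$. The pairs $(z_j,B_j)$ are distinct, since the segment
between two equal pairs could be cut out. So the path has at most
$n2^k$ constraints. By robustness these have a solution with $z = b$,
which connects $b$ to $b$. This contradiction proves cycle-consistency.

Let $\Theta'$ be formed from projections of constraints of $\Theta$,
and be neither fragmented nor linked. It inherits cycle-consistency. Let
$V$ be the set of variables occurring in its constraints. It suffices to
find, for given $z \in V$ and $b \in D_z$, a solution of $\Theta'$ with
$z = b$.

Consider the graph on the pairs $(y,c)$ with $y \in V$ and $c \in D_y$,
where two pairs are adjacent if they occur together in a tuple of a
constraint of $\Theta'$. Let $E_y$ be the set of $c$ such that $(y,c)$
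is in the component of $(z,b)$. The constraints are subdirect and
$\Theta'$ is not fragmented, so every component involves every
$y \in V$. As $\Theta'$ is not linked, there are at least two
components. Hence $0 < |E_y| < k$.

Each $E_y$ is invariant. To see this, fix $c \in E_y$, and for every
$d \in E_y$ choose a path from $y$ to itself connecting $c$ to $d$. By
cycle-consistency, the concatenation of these paths connects $c$ to
exactly the elements of $E_y$. The pairs connected by one path form an
invariant relation, and $w$ is idempotent, so $E_y$ is invariant.

Suppose that $\Theta'$ has no solution with $z = b$. By the definition
of $h$, some $h$ or fewer of its constraints have no solution with
$z = b$ and $y \in E_y$ for all $y \in V$. Add at most $n$ constraints
of $\Theta'$ whose scopes connect $V$. Together with $z = b$, these
force $y \in E_y$ for all $y \in V$. We obtain at most $h + n \leq K$
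constraints having no solution with $z = b$. The constraints of
$\Theta$ from which they were projected contradict robustness.
\end{pf}

Now let $\Theta$ be unsatisfiable, with domains of size at most $k$. We
show, by induction on $s = \sum_z |D_z|$, that it has an unsatisfiable
subinstance with at most $sK + nkh$ constraints. Since $s \leq nk$,
this proves the recurrence.

\paragraph{Case 1: $\Theta$ is not robust.}
Take at most $K$ constraints whose solution set is not subdirect. If it
is empty, we are done. Otherwise they confine some variable $z$ to a
nonempty invariant set $E \subsetneq D_z$. Restrict $D_z$ to $E$ and
apply induction, obtaining at most $(s-1)K + nkh$ constraints that have
no solution with $z \in E$. The two sets of constraints together are
unsatisfiable.

\paragraph{Case 2: $\Theta$ is robust, and some $z$ and $E$ are as in
Theorem~\ref{thm:zhuk}(2).}
Restrict $D_z$ to $E$ and apply induction, obtaining a subinstance of
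$\Theta$ of the required size that has no solution with $z \in E$. This
subinstance is robust. By Lemma~\ref{lemma:robust} and
Theorem~\ref{thm:zhuk}(2), it has no solution at all.

\paragraph{Case 3: otherwise.}
By Theorem~\ref{thm:zhuk}(1), every domain with more than one element
maps onto some $(\mathbb{Z}_q; x_1 + \cdots + x_\ell)$. Together these
maps give a homomorphism $\lambda$ from $\prod_z D_z$ onto an abelian
group of order at most $k^n$, equipped with the $\ell$-fold sum. Each
fiber of $\lambda$ is a product of invariant sets of size less than $k$.

For a subinstance $J$, let $L_J$ be the image under $\lambda$ of its
solution set. This set is closed under the $\ell$-fold sum, which is
idempotent. So for $v \in L_J$, the set $L_J - v$ contains $0$ and is
closed under addition. Thus $L_J$ is empty or a coset of a subgroup.

Start with $J$ having no constraints. While there is some $v \in L_J$,
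add to $J$ at most $h$ constraints of $\Theta$ that have no solution in
$\lambda^{-1}(v)$. This removes $v$ from $L_J$, and so at least halves
$|L_J|$. After at most $1 + n\log_2 k \leq nk$ rounds, $J$ is
unsatisfiable, and it has at most $nkh$ constraints. $\Box$

\section{The Proof System}
\label{app:system}

This appendix is not needed for Theorem~\ref{thm:main}. For an
assignment $b$ to $Y_1$, let $\phi[b]$ be the result of substituting
$b$ into $\phi$; its first block is $X_0$ followed by $X_1$. The system
of~\cite{chen05} derives judgements $\phi, F \vdash G$, where $F$ has
arity at most $|X_0|$ and $G$ has arity $|X_0|$, by three rules.
\begin{enumerate}
\item If $\phi = \exists X_0\, \cons$, then
$\phi, F \vdash \alginf(F,\cons)$.
\item If $\phi, F \vdash G$ and $\phi, G \vdash H$, then
$\phi, F \vdash H$.
\item If $\phi[b], F \vdash G$, then $\phi, F \vdash \pi_{|X_0|} G$.
\end{enumerate}
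A \emph{proof of falsity} derives $\phi, \top \vdash G$ with
$\rel(G) = \emptyset$. Call $F$ and $F'$ \emph{equivalent} if
$F \sqsubseteq F' \sqsubseteq F$. We may take $p$ to be nondecreasing.

\begin{prop}
Suppose that $\algcons$ agrees on equivalent fingerprints, as it does
when $\sqsubseteq$ is antisymmetric. Then every false formula with $r$
universal blocks and $n$ existential variables has a proof of falsity
with at most $(3p(n))^r$ steps.
\end{prop}

\begin{pf}
We show by induction on $r$ that, for any $\phi$ and any $F$ of arity
$k \leq |X_0|$, this many steps suffice to derive some
$\phi, F \vdash G$ such that $\pi_k G \sqsubseteq F$ and either
$\rel(G) = \emptyset$ or $a(G)$ is a winning assignment to $X_0$. For
$r = 0$, use rule 1.

For $r > 0$, let $T_b(H)$ be the fingerprint obtained by applying the
induction hypothesis to $\phi[b]$ and $H$, and then rule 3. Either its
relation is empty, or $a(T_b(H))$ wins against the reply $b$. Start with
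$G = T_b(F)$ for any $b$, so that $\pi_k G \sqsubseteq F$. We always have
$T_b(G) \sqsubseteq G$. While some $T_b(G)$ is not equivalent to $G$,
replace $G$ by it, using rule 2; this preserves
$\pi_k G \sqsubseteq F$. Then $G$ takes at most $p(n)$ values, each
costing at most $(3p(n))^{r-1} + 2$ steps. At the end,
$\rel(G) = \rel(T_b(G))$ and $a(G) = a(T_b(G))$ for all $b$. So either
$\rel(G)$ is empty or $a(G)$ wins against every reply.
\end{pf}

\begin{example}
{\rm The hypothesis on $\algcons$ cannot be dropped. Let $D = \{0,1\}$
and $\Gamma = \{\{0\},\{1\}\}$. The fingerprints of arity $n$ are
$\bot_n$, which specifies $\emptyset$, and the words in $\{0,1,*\}^n$.
A word specifies the tuples that match it in all positions \emph{after
the first}, with $*$ matching anything. Projection truncates, and
$\sqsubseteq$ is inclusion of the specified relations, so chains have
linear length. Let $\alginf(F,\cons)$ be $\bot_n$ if $F$ and $\cons$
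have no common solution, and otherwise the word listing the values they
force, with $*$ elsewhere. Let $\algcons$ return $1$ on words ending in
$1$, and $0$ otherwise. This is a fingerprint scheme. The formula
$$\exists x\, \forall y\, \exists z\;
((y = 0) \Rightarrow x \in \{0\}) \wedge
((y = 1) \Rightarrow x \in \{1\})$$
is false, yet every fingerprint derivable from $\top$ specifies a full
relation.}
\end{example}

\end{document}
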